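\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}

\title{A short proof that $\ex(n,K_{a,b},K_{3,t})=\Theta(n^3)$\\ for all $4\le a\le b<t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the maximum number of copies of $K_{a,b}$ in an $n$-vertex $K_{3,t}$-free graph is $\Theta(n^3)$ whenever $4\le a\le b<t$. This contains the theorems of Hou, Hu and Wang and of Wang, Yang and Zhou, and it settles the remaining case $(a,b,t)=(4,4,5)$. The graphs are defined by one equation over a finite field. We show that they are $K_{3,b+1}$-free by solving three linear equations, and we find the copies of $K_{b,b}$ by Lagrange interpolation and the pigeonhole principle.
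\end{abstract}

\section{Introduction}

Following Alon and Shikhelman \cite{AS}, let $\ex(n,F,F')$ be the maximum number of copies of $F$ in an $n$-vertex graph containing no copy of $F'$. We prove the following.

\begin{theorem}\label{thm:main}
For all fixed integers $4\le a\le b<t$,
\[
\ex(n,K_{a,b},K_{3,t})=\Theta_{a,b,t}(n^3).
\]
\end{theorem}

The range of $t$ is best possible: if $t\le b$, then $K_{a,b}$ contains $K_{3,t}$, so the left side is zero.

\paragraph{Previous results.}
The upper bound is a standard count, and the problem is to find a construction. The analogous problem for $K_{2,t}$-free graphs was solved by Pohoata, Tidor and Yu \cite{PTY}; see \cite{JLY,Tar} for independent work. For $K_{3,t}$-free graphs there are three earlier results.

\begin{itemize}
\item Janzer, Longbrake and Yepremyan \cite{JLY} proved Theorem~\ref{thm:main} for $t$ sufficiently large in terms of $b$. They build a point--hyperplane incidence graph in $\mathrm{PG}(5,q)$ from a random algebraic point set and a random projective transformation, and then delete bad vertices.

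\item Hou, Hu and Wang \cite{HHW} proved it for $t\ge 2\max\{3,\lceil b/2\rceil\}+1$, which is optimal for even $b\ge6$. They keep the framework of \cite{JLY} and control plane sections by analysing polynomials on lines and conics.

\item Wang, Yang and Zhou \cite{WYZ} proved it for $b\ge5$ and $t\ge b+1$. To our knowledge this is the strongest previous result, and it has the simplest previous proof. They avoid deletion by using an explicit polarity of $\mathrm{PG}(5,q)$. To count copies of $K_{b,b}$, they compute polar planes and apply a theorem of Andrade, Bary-Soroker and Rudnick \cite{ABR} on the independence of the factorization types of shifted polynomials.
\end{itemize}

\paragraph{What is new.}
The main contribution is a simpler proof. We define a small family of $K_{3,b+1}$-free graphs and a large family of $b$-element sets, called blocks. By interpolation, \emph{every} pair of blocks spans a $K_{b,b}$ in some graph of the family. One of the graphs therefore contains many copies of $K_{b,b}$.

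The proof quotes no result from the literature. It needs no projective geometry, classification of plane sections, exceptional planes, deletion, or estimates on how often polynomials split. It also covers $b=4$, and the result $\ex(n,K_{4,4},K_{3,5})=\Theta(n^3)$ appears to be new. This completes the case $s=3$ of the question in \cite[Section~4]{PTY}, which asks whether $\ex(n,K_{b,b},K_{s,b+1})=\Theta(n^s)$ for all $b>s$.

\paragraph{What is shared with earlier work.}
Averaging over a family of polynomials is the idea of Bukh's random algebraic method \cite{Bukh}. Coordinates of the form ``a square plus a polynomial in other variables'' and averaging over pairs of $b$-sets both appear in \cite{JLY}. Obtaining the sharp threshold from the degree of a polynomial in one variable appears in \cite{PTY,HHW,WYZ}. Our defining equation is a close relative of the one in \cite{WYZ}, and we compare the two in Section~\ref{sec:remarks}.

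\section{The proof}

Fix $b\ge4$. Let $q\ge b$ be a prime power with $q\equiv3\pmod 4$, so that $-1$ is not a square in $\F_q$. Let $\cH$ be the set of polynomials over $\F_q$ of the form
\[
H(x,u)=\lambda x^2u^2+\sum_{\substack{0\le i,j<b\\ \min(i,j)\le1}}h_{ij}\,x^iu^j,
\qquad \lambda\ne0 .
\]
The sum has $b^2-(b-2)^2=4b-4$ terms, so $|\cH|=(q-1)q^{4b-4}$.

For $H\in\cH$, let $G_H$ be the bipartite graph on two copies of $\F_q^3$ in which a left vertex $(x,y,z)$ is adjacent to a right vertex $(u,v,w)$ if and only if
\begin{equation}\label{eq:edge}
z+w+yv+u(y^2+x^b)+x(v^2+u^b)=H(x,u).
\end{equation}

\begin{lemma}\label{lem:many}
For some $H\in\cH$, the graph $G_H$ contains at least $q^9/(2b^{2b})$ copies of $K_{b,b}$.
\end{lemma}

\begin{proof}
Call a set $S$ of $b$ points $(x,y,z)\in\F_q^3$ a \emph{block} if its points have distinct $x$-coordinates and all satisfy $y=A_S(x)$ for some polynomial $A_S$ of degree exactly $2$. Since $b\ge3$, the block determines $A_S$. Choosing the $x$-coordinates, then $A_S$, and then the $z$-coordinates, we see that the number of blocks is
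\[
N=\binom qb\cdot(q-1)q^2\cdot q^b .
\]
For each block $S$, Lagrange interpolation gives polynomials $P_S,Q_S$ of degree less than $b$ such that
\[
z=P_S(x)\quad\text{and}\quad y^2+x^b=Q_S(x)\qquad\text{for all }(x,y,z)\in S.
\]
Given a block $S$ on the left and a block $T$ on the right, put
\[
H(x,u)=P_S(x)+P_T(u)+A_S(x)A_T(u)+u\,Q_S(x)+x\,Q_T(u).
\]
All exponents here are less than $b$. The only monomial with both exponents at least $2$ is $x^2u^2$, and its coefficient is nonzero. Thus $H\in\cH$. On $S\times T$ the two sides of \eqref{eq:edge} agree term by term, so $S$ and $T$ span a $K_{b,b}$ in $G_H$.

By the pigeonhole principle, some $H\in\cH$ arises in this way from at least
\[
\frac{N^2}{|\cH|}=\binom qb^2(q-1)\,q^{8-2b}\ge\frac{q^9}{2b^{2b}}
\]
pairs $(S,T)$, where we used $\binom qb\ge(q/b)^b$ and $q-1\ge q/2$.
\end{proof}

\begin{lemma}\label{lem:free}
For every $H\in\cH$, any three distinct vertices of $G_H$ have at most $b$ common neighbours.
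\end{lemma}

\begin{proof}
We may assume that the three vertices have a common neighbour, so they lie on the same side. Exchanging the sides replaces $H(x,u)$ by $H(u,x)$, which is also in $\cH$. So we may assume that they are left vertices $(x_i,y_i,z_i)$, $i=1,2,3$. Equation \eqref{eq:edge} determines each of $z$ and $w$ from the other five variables. Hence the three points $(x_i,y_i)$ are distinct, and a common neighbour $(u,v,w)$ is determined by $(u,v)$.

Write
\[
H(x,u)=\lambda x^2u^2+f_0(x)+uf_1(x)+g_0(u)+xg_1(u),
\]
where $f_0,f_1,g_0,g_1$ have degree less than $b$. With the abbreviations $W=w-g_0(u)$ and $V=v^2+u^b-g_1(u)$, the equations for a common neighbour become
\begin{equation}\label{eq:system}
W+x_iV+y_iv=R_i(u)\qquad(i=1,2,3),
\end{equation}
where
\[
R_i(u)=\lambda x_i^2u^2+\bigl(f_1(x_i)-x_i^b-y_i^2\bigr)u+f_0(x_i)-z_i .
\]

\smallskip
\noindent\emph{Case 1: the points $(x_i,y_i)$ are not collinear.}
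The matrix with rows $(1,x_i,y_i)$ is invertible. Solving \eqref{eq:system} gives $v=A(u)$ and $V=B(u)$, where $A$ and $B$ are fixed linear combinations of $R_1,R_2,R_3$ and so have degree at most $2$. Thus $u$ determines $v$, and
\begin{equation}\label{eq:roots}
u^b+A(u)^2-g_1(u)-B(u)=0 .
\end{equation}
The left side has degree exactly $b$. Indeed, it is monic if $b\ge5$, and if $b=4$ its coefficient of $u^4$ is $1$ plus a square, which is nonzero. So there are at most $b$ common neighbours.

\smallskip
\noindent\emph{Case 2: the points $(x_i,y_i)$ are collinear.}
Choose $c_1,c_2,c_3$, not all zero, with
\[
\sum c_i=\sum c_ix_i=\sum c_iy_i=0 .
\]
By \eqref{eq:system}, $u$ is a root of $R=\sum c_iR_i$. We check that $R$ is not the zero polynomial. If the $x_i$ are distinct, then the Vandermonde matrix with rows $(1,x_i,x_i^2)$ is invertible, so the coefficient $\lambda\sum c_ix_i^2$ of $u^2$ is nonzero. Otherwise, by collinearity, the $x_i$ are all equal and the $y_i$ are distinct. Then the coefficient of $u$ is $-\sum c_iy_i^2$, which is nonzero for the same reason.

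So there are at most two values of $u$. For each of them, the difference of the first two equations in \eqref{eq:system} reads
\[
(x_1-x_2)v^2+(y_1-y_2)v=\text{constant}.
\]
Since $(x_1,y_1)\ne(x_2,y_2)$, this has at most two solutions $v$. So there are at most $4\le b$ common neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} In a $K_{3,t}$-free graph, any set of at least three vertices has at most $t-1$ common neighbours. To specify a copy of $K_{a,b}$, choose three vertices of its $a$-side, then the $b$-side among their common neighbours, and then the $a$-side among the common neighbours of the $b$-side. So there are at most $\binom n3\binom{t-1}b\binom{t-1}a$ copies.

\emph{Lower bound.} Let $n$ be large, and let $q$ be the largest number of the form $3^{2k+1}$ with $2q^3\le n$. Then $q\equiv3\pmod4$, $n<2(9q)^3$ and $q\ge b$. Take the graph $G_H$ of Lemma~\ref{lem:many} and add isolated vertices until it has $n$ vertices. It contains $\Omega_b(q^9)=\Omega_b(n^3)$ copies of $K_{b,b}$, and it is $K_{3,t}$-free by Lemma~\ref{lem:free}, since $t>b$.

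By Lemma~\ref{lem:free} again, the left side of a copy of $K_{b,b}$ is the whole common neighbourhood of its right side. Distinct copies therefore have distinct right sides. Removing $b-a$ left vertices from each copy gives $\Omega_b(n^3)$ distinct copies of $K_{a,b}$.
\end{proof}

Since $2\max\{3,\lceil b/2\rceil\}+1>b$, Theorem~\ref{thm:main} contains the main theorem of \cite{HHW} in full.

\section{Comparison with the Wang--Yang--Zhou graph}\label{sec:remarks}

After renaming coordinates, the graph of \cite{WYZ} is given by
\[
z+w+yv+x^2u^2+u\bigl(z^2-\alpha y^2+f(x)\bigr)+x\bigl(w^2-\alpha v^2+f(u)\bigr)=0,
\]
where $\alpha$ is a nonsquare and $f$ is monic of degree $b$. Equation \eqref{eq:edge} differs from this in two ways that matter.

First, in \cite{WYZ} the same $f$ occurs on both sides. A copy of $K_{b,b}$ then requires two shifts of $f$ to split completely at the same time, which is why \cite{ABR} is used. In $\cH$ the terms belonging to the two sides vary separately, and so does the coefficient of $x^2u^2$. This is enough freedom to choose the $K_{b,b}$ first and then write down a graph containing it.

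Second, $z$ and $w$ enter \eqref{eq:edge} only linearly. This reduces Lemma~\ref{lem:free} to the question of whether three points of $\F_q^2$ are collinear. It also leaves a single square in \eqref{eq:roots}, where \cite{WYZ} has a binary quadratic form that takes every value in $\F_q$. As $-1$ is a nonsquare, a single square cannot cancel the term $u^4$, and this gives the case $b=4$.

\end{document}
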